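# A Short Proof of the Degree Law for Dynamical Random Simplicial Complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fountoulakis, Iyer, Mailler and Sulzbach determined the limiting degree distribution of a growing simplicial complex with random vertex weights. We give a short proof of their theorem, including the convergence of the partition function on which it rests. The only limit theorem used is the strong law for martingales with bounded increments. The proof covers both of their hypotheses, weakens the second, and gives almost sure convergence in place of convergence in probability.

## 1. Introduction

Preferential attachment, popularised by Barabási and Albert [3], is a standard explanation for the heavy-tailed degrees seen in complex networks. In its basic form the attachment probabilities have a deterministic normalisation, and the degree counts can be found by a recursion. When vertices carry random fitnesses, as proposed by Bianconi and Barabási [4], the normalisation is random and must be controlled first. Borgs et al. [6] did this by a coupling with Pólya urns, and Dereich and Ortgiese [9] by stochastic approximation. Fountoulakis and Iyer [10] treated trees in which the fitness of a vertex also depends on its neighbours.

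#### Higher dimensional models

Fountoulakis, Iyer, Mailler and Sulzbach [11] studied a model in which each new vertex attaches to a whole face of a simplicial complex. It includes random Apollonian networks and some of the network geometries of Bianconi and Rahmede [5]. Their main result [11, Theorem 1.4] expresses the limiting degree distribution through a Markov chain that describes the faces around one vertex.

Their proof, the only one we know of, has two parts.

- They first prove a law of large numbers for the face types. For finitely many weights this comes from the urn theorem of Athreya and Karlin [1]. For general weights it comes from the theory of measure-valued Pólya processes [12], whose ergodicity assumption is checked using quasi-stationarity criteria [8], two couplings and a spectral perturbation argument.
- They then follow a single vertex and sum over the times at which its degree can increase. This needs separate upper and lower bounds on the mean, and a second moment estimate.

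We replace both parts by iterations of one elementary drift inequality.

### 1.1. Definition of the model

Fix $d\ge1$, a probability measure $\mu$ on $[0,1]$ and a symmetric *fitness function* $f:[0,1]^d\to\mathbb R$. Throughout, $W$ has law $\mu$, and *face* means $(d-1)$-dimensional face, that is, one with $d$ vertices. The *type* $\omega(\sigma)$ of a face $\sigma$ is the vector of weights of its vertices, and its *fitness* is $f(\omega(\sigma))$.

Let $\mathcal K_0$ be a finite $(d-1)$-dimensional complex whose vertices have non-positive labels and fixed weights in $\operatorname{Supp}\mu$. We obtain $\mathcal K_{n+1}$ from $\mathcal K_n$ as follows.

1. Choose a face $\sigma$ with probability proportional to its fitness.
2. Create a vertex $n+1$ with an independent weight of law $\mu$.
3. *Subdivide* $\sigma$: add the $d$ faces obtained by replacing one vertex of $\sigma$ by $n+1$, together with their subsets. In Model **A** keep $\sigma$, and in Model **B** remove it.

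Put $\theta=0$ in Model **A** and $\theta=1$ in Model **B**. Each step increases the number of faces by $d-\theta$.

As in [11], a vertex $v\ge1$ has degree $d$ on arrival and gains a neighbour whenever a face containing it is chosen. Thus for $d=1$ degrees refer to the associated recursive tree, and for $d=2$ in Model **B** removed edges still count.

#### Notation

It is convenient to keep faces ordered. Order each initial face arbitrarily, and let a new vertex take the position of the vertex it replaces. Since $f$ is symmetric, this does not affect the process. Types then lie in $\mathcal C=(\operatorname{Supp}\mu)^d$. Subdividing a face of type $x$ by a vertex of weight $w$ creates the types $x_{i\leftarrow w}$, $1\le i\le d$, where $x_{i\leftarrow w}$ is $x$ with its $i$-th coordinate replaced by $w$.

We write $f_{\min}$ and $f_{\max}$ for the infimum and supremum of $f$ on $\mathcal C$, $\|g\|$ for the supremum norm, and $\nu(g)=\int g\,\mathrm d\nu$. Let $\mathscr G_n$ be the history up to time $n$, and set
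$$
\Pi_n=\sum_{\sigma\text{ face of }\mathcal K_n}\delta_{\omega(\sigma)},\qquad Z_n=\Pi_n(f),\qquad \nu_n(g)=\frac{\Pi_n(fg)}{Z_n}.
$$
Here $Z_n$ is the *partition function*, and $\nu_n$ is the law, given $\mathscr G_n$, of the type $Y_{n+1}$ of the next face chosen.

### 1.2. Main results, Part I: The partition function

The hypotheses of [11] are the following.

- **H1.** The support of $\mu$ is finite, $f>0$, and the number of faces tends to infinity (that is, $d>\theta$).
- **H2.** The model is **A**, $\mu(\{1\})=0$, and $f$ is positive, continuous and increasing in each coordinate, with
$$\mathbb E f(W,1,\dots,1)<(1+1/d)\,\mathbb E f(W,0,\dots,0).$$

We replace the second by a weaker one.

- **H2′.** The model is **A**, $f$ is measurable, $0<f_{\min}\le f_{\max}<\infty$, and $(d-1)b<da$, where
$$a=\inf_{x\in\mathcal C,\ i}\mathbb E f(x_{i\leftarrow W}),\qquad b=\sup_{x\in\mathcal C,\ i}\mathbb E f(x_{i\leftarrow W}).$$

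Under **H2**, monotonicity gives $b<(1+1/d)a$, so $(d-1)b\le(d-1/d)a<da$. Hence **H2** implies **H2′**. Under either **H1** or **H2′** we have $0<f_{\min}\le f_{\max}<\infty$ and
$$Z_n\ge f_{\min}\,n. \tag{1}$$

**Proposition 1.1.** *Assume **H1** or **H2′**. There are a probability measure $\pi_\infty$ on $\mathcal C$ and a constant $\lambda>0$, both deterministic and independent of $\mathcal K_0$, such that for every bounded measurable $g$,*
$$\nu_n(g)\to\pi_\infty(g)\quad\text{and}\quad Z_n/n\to\lambda\qquad\text{almost surely.}$$

Taking expectations shows that $Y_n$ converges in distribution to $\pi_\infty$. So, once the order of the coordinates is forgotten, $\pi_\infty$ and $\lambda$ are the objects with these names in [11].

### 1.3. The companion star process

The *star* of a vertex $v\ge1$, called its *centre*, records the multiset of types of the faces containing $v$, each with the position of $v$ marked. It also records a *level*, which is the degree of $v$ minus $d$. Let $F(s)$ be the total fitness of the faces in a star $s$. A star of level $k$ has $d+(d-1-\theta)k$ faces, so
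$$0<F(s)\le d(k+1)f_{\max}. \tag{2}$$

The *star process* $(S_j)_{j\ge0}$ of [11] is the following Markov chain.

- Subdivide a face whose type has law $\pi_\infty$ by a vertex with an independent weight of law $\mu$. The star of the new vertex is $S_0$.
- Given $S_j$, choose one of its faces with probability proportional to fitness. Subdivide it, by the rule of the model, using a new vertex with an independent weight of law $\mu$. The faces that now contain the centre form $S_{j+1}$, which has level $j+1$.

### 1.4. Main results, Part II: The degree distribution

**Theorem 1.2.** *Assume **H1** or **H2′**; in particular, **H2** suffices. Let $N_k(n)$ be the number of vertices of degree $d+k$ in $\mathcal K_n$. For every $k\ge0$, almost surely,*
$$
\frac{N_k(n)}n\longrightarrow p_k:=\mathbb E\left[\frac{\lambda}{F(S_k)+\lambda}\prod_{j=0}^{k-1}\frac{F(S_j)}{F(S_j)+\lambda}\right].
$$

This contains [11, Theorem 1.4], which asserts convergence in probability under **H1** or **H2**.

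#### Outline of the paper

Section 2 describes the method and its sources. Section 3 proves Proposition 1.1, and Section 4 proves Theorem 1.2. The drift lemma used in both is proved in the appendix.

## 2. Discussion and Examples

### 2.1. The method and its sources

The expected change of $\Pi_n$ is described by a positive operator $T$. The main observation is the implication
$$\limsup_n\nu_n(Tg)\le0\quad\Longrightarrow\quad\limsup_n\nu_n(g)\le0,$$
which needs no information about $Z_n$ beyond (1). It reduces Proposition 1.1 to finding the sign of $T^mg$ for large $m$, a deterministic problem. For the degrees we count all stars at once. Their expected change is linear in the counts, so the dependence between different stars never has to be estimated.

Several ingredients are borrowed. The star process and the formula for $p_k$ are from [11]. Lemma 3.1 is a variant of a stochastic approximation lemma of Dereich and Ortgiese [9, Section 3], which they adapted from Pemantle [13, Lemma 2.6]. The paper [9] is also the closest in method: it repeatedly improves an asymptotic bound on the normalisation, and then obtains degree counts from their one-step drift. Here the iteration acts on test functions instead.

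The proof of Lemma 3.3 is Doeblin's contraction argument, in the form used for non-conservative kernels by Champagnat and Villemonais [7] and by Bansaye, Cloez and Gabriel [2]. It needs a comparison of masses, which Lemma 3.2 obtains directly from the product structure of $\mathcal C$.

### 2.2. Two examples

For $d=1$, Model **A** is a weighted recursive tree, and the inequality $(d-1)b<da$ is automatic. Here $\lambda=\mathbb Ef(W)$ and $F(S_j)=f(W)$ for all $j$, where $W$ is the weight of the centre. Hence $p_k=\mathbb E[\lambda f(W)^k/(f(W)+\lambda)^{k+1}]$.

For $d\ge2$ and $f(x)=\exp(-\beta\sum_i(1-x_i))$ with $\beta\ge0$, Model **A** is the network geometry with flavour $0$ of [5]. Since $b/a\le e^{\beta(d-1)}$, Theorem 1.2 applies whenever $\beta<\frac1{d-1}\log(1+\frac1{d-1})$. Hypothesis **H2** requires $\beta<\frac1{d-1}\log(1+\frac1d)$.

## 3. Convergence of the empirical distribution

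From now on we assume **H1** or **H2′**. All test functions are bounded and measurable.

### 3.1. A drift lemma

For an adapted process $(X_n)$, write $\Delta X_n=X_{n+1}-X_n$.

**Lemma 3.1.** *Let $(X_n)$ be adapted to $(\mathscr G_n)$, with $|\Delta X_n|$ bounded by a constant. Let $\gamma_n\ge0$ be random variables with $\gamma_n=O(1/n)$. If*
$$\limsup_n\big(\mathbb E[\Delta X_n\mid\mathscr G_n]+\gamma_nX_n\big)\le0\quad\text{almost surely},$$
*then $\limsup_n X_n/n\le0$ almost surely.*

### 3.2. The mean operator

For functions $g$ on $\mathcal C$, define
$$
T_ig(x)=\mathbb E\big[(fg)(x_{i\leftarrow W})\big],\qquad Tg=\sum_{i=1}^dT_ig+\theta\,(f_{\max}-f)\,g.
$$
Every summand of $T$ preserves non-negativity. Let $h_m=T^m1>0$ and $\rho=\mu^{\otimes d}$.

The operator $T_i$ multiplies by $f$ and then integrates out coordinate $i$. Integrating out all coordinates, in any order and with any repetitions, is integration against $\rho$. So if $h\ge0$ and the word $i_1,\dots,i_r$ contains each of $1,\dots,d$, then
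$$f_{\min}^r\,\rho(h)\le T_{i_1}\cdots T_{i_r}h\le f_{\max}^r\,\rho(h). \tag{3}$$

The next lemma is the only place where the two hypotheses are treated separately.

**Lemma 3.2.** *There is a constant $C$ such that $\|h_m\|\le C\rho(h_m)$ for all $m\ge0$.*

*Proof.* Under **H1** the set $\mathcal C$ is finite, and we take $C=1/\min_{x\in\mathcal C}\rho(\{x\})$.

Under **H2′** we have $T=\sum_iT_i$, with $T1\ge da$ and $(T-T_i)1\le(d-1)b$. Expand $T^r$ into $d^r$ words. Those containing every index are bounded by (3). Those omitting the index $i$ sum to $(T-T_i)^r$. Therefore
$$
(da)^rh_m\le T^m(T^r1)=T^rh_m\le(df_{\max})^r\rho(h_m)+d\big((d-1)b\big)^r\|h_m\|.
$$
Fix $r$ so large that $d((d-1)b)^r<(da)^r$. Take the supremum on the left and rearrange. ∎

**Lemma 3.3.** *There is a probability measure $\pi_\infty$ on $\mathcal C$ such that, for every $g$, the functions $T^mg/h_m$ converge uniformly to the constant $\pi_\infty(g)$.*

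*Proof.* Let $u_m=T^mg/h_m$. Since $u_{m+1}=T(h_mu_m)/Th_m$, each value of $u_{m+1}$ is an average of values of $u_m$. So the intervals $I_m=[\inf u_m,\sup u_m]$ are nested.

By Lemma 3.2, $h_{m+d}\le\|h_d\|\,\|h_m\|\le C\|h_d\|\rho(h_m)$. By (3), $T^dh\ge T_1\cdots T_dh\ge f_{\min}^d\rho(h)$ for $h\ge0$. Hence, for every $u\ge0$,
$$
\frac{T^d(h_mu)}{h_{m+d}}\ge\delta\,\frac{\rho(h_mu)}{\rho(h_m)},\qquad\text{where }\delta=\frac{f_{\min}^d}{C\|h_d\|}>0.
$$
Apply this to $u=u_m-\inf u_m$ and to $u=\sup u_m-u_m$. Taking infima on the left and adding gives
$$(\inf u_{m+d}-\inf u_m)+(\sup u_m-\sup u_{m+d})\ge\delta\,|I_m|,$$
that is, $|I_{m+d}|\le(1-\delta)|I_m|$.

The intervals therefore shrink to a point, which we call $\pi_\infty(g)$, and the convergence is uniform over $\|g\|\le1$. For fixed $x$, the maps $g\mapsto T^mg(x)/h_m(x)$ are probability measures. They converge to $\pi_\infty$ in total variation, so $\pi_\infty$ is a probability measure. ∎

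### 3.3. Proof of Proposition 1.1

Choosing a face of type $x$ adds the types $x_{i\leftarrow W}$ and, if $\theta=1$, removes one copy of $x$. So the conditional mean of $\Delta\Pi_n(fg)$ is $\nu_n(\sum_iT_ig-\theta fg)$. Equivalently,
$$
\mathbb E[\Delta\Pi_n(fg)\mid\mathscr G_n]+\frac{\theta f_{\max}}{Z_n}\,\Pi_n(fg)=\nu_n(Tg). \tag{4}
$$
We apply Lemma 3.1 with $X_n=\Pi_n(fg)$ and $\gamma_n=\theta f_{\max}/Z_n$. The increments are at most $(d+1)f_{\max}\|g\|$ in absolute value, and $n/Z_n$ is bounded by (1). Since $\nu_n(g)=(n/Z_n)(X_n/n)$, we obtain
$$
\limsup_n\nu_n(Tg)\le0\ \text{ a.s.}\quad\Longrightarrow\quad\limsup_n\nu_n(g)\le0\ \text{ a.s.} \tag{5}
$$

Let $t>\pi_\infty(g)$. By Lemma 3.3 there is an $m$ with $T^m(g-t)=T^mg-th_m\le0$ everywhere. Applying (5) $m$ times gives $\limsup_n\nu_n(g)\le t$ almost surely. Let $t$ decrease to $\pi_\infty(g)$ along a sequence, and repeat the argument for $-g$. This proves that $\nu_n(g)\to\pi_\infty(g)$ almost surely.

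Now (4) with $g=1$ shows that, almost surely,
$$\mathbb E[\Delta Z_n\mid\mathscr G_n]\to\lambda:=\pi_\infty(T1)-\theta f_{\max}.$$
Lemma 3.1, with $X_n=\pm(Z_n-\lambda n)$ and $\gamma_n=0$, gives $Z_n/n\to\lambda$ almost surely, and $\lambda>0$ by (1). The definitions of $\pi_\infty$ and $\lambda$ do not involve $\mathcal K_0$. ∎

## 4. The degree profile

Fix $k\ge0$, and let $\mathcal B$ be the space of bounded measurable functions on stars that vanish at all levels above $k$. Let $P$ be the transition operator of the star process, and put
$$Lg=F\cdot(Pg-g).$$
Each transition raises the level by one, so (2) shows that $L$ maps $\mathcal B$ into itself. Write $\mathrm{st}_v(n)$ for the star of $v$ in $\mathcal K_n$, and set
$$\Gamma_n(g)=\sum_{v=1}^ng(\mathrm{st}_v(n)),\qquad g\in\mathcal B.$$

#### Proof overview

We compute the drift of $\Gamma_n$ and check that the claimed limit solves the corresponding stationary equation. Lemma 3.1 then improves any bound on the asymptotic error by a fixed factor, so the error is zero.

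### 4.1. The drift of the star counts

Condition on $\mathscr G_n$, and let $1\le v\le n$. The next chosen face contains $v$ with probability $F(\mathrm{st}_v(n))/Z_n$. Given that it does, it is chosen within the star in proportion to fitness, so the star makes one transition according to $P$. Otherwise the star does not change. The expected change of $g(\mathrm{st}_v(n))$ is therefore $Lg(\mathrm{st}_v(n))/Z_n$.

The new vertex contributes $\nu_n(\bar g)$, where $\bar g(x)$ is the mean of $g$ at the star of a new vertex that subdivides a face of type $x$. By the definition of $S_0$, we have $\pi_\infty(\bar g)=\mathbb Eg(S_0)$. Proposition 1.1 and the bound $|\Gamma_n(Lg)|\le n\|Lg\|$ now give, almost surely,
$$
\mathbb E[\Delta\Gamma_n(g)\mid\mathscr G_n]=\nu_n(\bar g)+\frac{\Gamma_n(Lg)}{Z_n}=\mathbb Eg(S_0)+\frac{\Gamma_n(Lg)}{\lambda n}+o(1). \tag{6}
$$
Each step changes at most $d$ stars and creates one, so $|\Delta\Gamma_n(g)|\le(2d+1)\|g\|$.

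### 4.2. The stationary equation

For $g\in\mathcal B$, define
$$
R_j=\prod_{i=0}^{j-1}\frac{F(S_i)}{F(S_i)+\lambda},\qquad p(g)=\sum_{j=0}^k\mathbb E\left[\frac{\lambda R_j}{F(S_j)+\lambda}\,g(S_j)\right].
$$
The coefficient of $g(S_j)$ equals $R_j-R_{j+1}\ge0$, and $R_0=1$, so $|p(g)|\le\|g\|$.

We have $\lambda g-Lg=(F+\lambda)g-F\cdot Pg$. Also, $R_{j+1}$ is a function of $S_0,\dots,S_j$, so the Markov property gives $\mathbb E[R_{j+1}Pg(S_j)]=\mathbb E[R_{j+1}g(S_{j+1})]$. Since $g(S_{k+1})=0$, it follows that
$$
p(g)-\frac{p(Lg)}\lambda=\sum_{j=0}^k\mathbb E\big[R_jg(S_j)-R_{j+1}g(S_{j+1})\big]=\mathbb Eg(S_0). \tag{7}
$$

### 4.3. Proof of Theorem 1.2

Put $c=d(k+1)f_{\max}$ and $\kappa=c/\lambda$, and for $g\in\mathcal B$ let
$$Qg=g+\frac{Lg}c=\Big(1-\frac Fc\Big)g+\frac Fc\,Pg.$$
Then $Qg\in\mathcal B$. By (2), $0<F\le c$ at levels up to $k$, so $\|Qg\|\le\|g\|$.

Consider the error $D_n(g)=\Gamma_n(g)-np(g)$, which has bounded increments. By (6) and (7), its drift is $D_n(Lg)/(\lambda n)+o(1)$. Equivalently, almost surely,
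$$
\mathbb E[\Delta D_n(g)\mid\mathscr G_n]+\frac\kappa nD_n(g)=\frac\kappa nD_n(Qg)+o(1). \tag{8}
$$

Call $t\ge0$ *admissible* if, for each $g\in\mathcal B$ with $\|g\|\le1$, we have $\limsup_nD_n(g)/n\le t$ almost surely. The value $2$ is admissible. Suppose that $t$ is admissible, and let $t'=\kappa t/(1+\kappa)$. For $\|g\|\le1$, equation (8) shows that $X_n=D_n(g)-t'n$ satisfies
$$
\mathbb E[\Delta X_n\mid\mathscr G_n]+\frac\kappa nX_n=\kappa\Big(\frac{D_n(Qg)}n-t\Big)+o(1).
$$
Since $\|Qg\|\le1$, the upper limit of the right-hand side is almost surely at most $0$. By Lemma 3.1, $t'$ is admissible.

Thus $2(\kappa/(1+\kappa))^m$ is admissible for every $m$, and hence so is $0$. Applying this to $g$ and $-g$ gives $\Gamma_n(g)/n\to p(g)$ almost surely whenever $\|g\|\le1$.

Finally, let $g$ be the indicator of level $k$. Then $p(g)=p_k$, and $\Gamma_n(g)$ differs from $N_k(n)$ by at most the number of vertices of $\mathcal K_0$. ∎

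## 5. Appendix

### 5.1. Proof of Lemma 3.1

The martingale $M_n=\sum_{j<n}(\Delta X_j-\mathbb E[\Delta X_j\mid\mathscr G_j])$ has bounded increments, so $M_n/n\to0$ almost surely (for instance, by the Azuma–Hoeffding inequality and the Borel–Cantelli lemma). In particular $\gamma_nM_n\to0$. The sequence $x_n=X_n-M_n$ satisfies
$$x_{n+1}-(1-\gamma_n)x_n=\mathbb E[\Delta X_n\mid\mathscr G_n]+\gamma_nX_n-\gamma_nM_n.$$
Fix $\varepsilon>0$. Almost surely, for all large $n$, the right-hand side is at most $\varepsilon$ and $0\le\gamma_n\le1$. For such $n$, the positive parts satisfy $x_{n+1}^+\le x_n^++\varepsilon$. Hence $\limsup_nX_n/n=\limsup_nx_n/n\le\varepsilon$. Let $\varepsilon$ decrease to $0$ along a sequence. ∎
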